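\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thms}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}
\numberwithin{equation}{section}

\title[Representation and extension theorems]{Optimal representation and extension theorems for normed bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix two nonzero $C^*$-algebras $A$ and $B$. Representations $(\pi,H)$ of $A$ and $(\rho,K)$ of $B$ make $\B(K,H)$ an $A$--$B$ bimodule. A normed bimodule $V$ is \emph{representable} if it embeds isometrically in a bimodule of this form. C.~Pop \cite{pop} (see also Magajna \cite{mag1}) characterized this property by the inequality
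\[
\|a_1v_1b_1+a_2v_2b_2\|\le\|a_1a_1^*+a_2a_2^*\|^{1/2}\|b_1^*b_1+b_2^*b_2\|^{1/2}\max_i\|v_i\|. \tag{$R$}
\]
He also proved that a contractive morphism with values in $\B(K,H)$ extends contractively to any larger representable bimodule when $\pi$ and $\rho$ are locally cyclic, and he suggested that this hypothesis is essential.

We determine how far the hypotheses of these two theorems can be relaxed. For the first theorem, we keep only the orthogonal case of $(R)$:
\[
\|a_1v_1b_1+a_2v_2b_2\|\le\max_i\|v_i\| \tag{$O$}
\]
for \emph{positive contractions} $a_i\in A$, $b_i\in B$ with $a_1a_2=0$ and $b_1b_2=0$. This is Ruan's direct sum axiom without matrices. For $A=B=\B(\ell^2)$ it defines the Ruan bimodules of Helemskii \cite{hel}, whose theory Wittstock \cite{wit2} carried over to properly infinite algebras. In such algebras, isometries with orthogonal ranges reduce $(R)$ to $(O)$. We treat all pairs of algebras.

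The \emph{distortion} $D(V)\in[1,\infty]$ is the least $D$ for which some morphism $j:V\to\B(K,H)$ satisfies $\|v\|\le\|j(v)\|\le D\|v\|$. After the preliminaries of Section 2, we prove the following in Section 3.

\begin{thms}\label{T1}
\begin{enumerate}
\item[(a)] Every $A$--$B$ bimodule with property $(O)$ is representable if and only if neither $A$ nor $B$ has a tracial state, or $A=B=\C$.
\item[(b)] If neither $A$ nor $B$ has a character, then $(O)$ implies $D(V)\le3$. The constant $3$ is optimal, and is attained for $A=B=c_0(\M_3)$.
\item[(c)] Property $(O)$ implies $D(V)<\infty$ if and only if each of the two algebras has finitely many characters, and has none unless the other algebra is finite dimensional.
\end{enumerate}
\end{thms}

Part (b) applies to all simple algebras other than $\C$, including finite factors. Part (a) also goes beyond proper infiniteness: the preprint \cite{oai} gives a unital algebra with no tracial state that has a normalized quasitrace, so that no matrix algebra over it is properly infinite. We do not compute the largest distortion for each individual pair in (b).

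In Section 4 we remove local cyclicity from the extension theorem. Let $\lambda(\pi,\rho)\in[1,\infty]$ be the least constant with this property: for every representable $W$ and every sub-bimodule $V\subset W$, each contractive morphism $V\to\B(K,H)$ extends to a morphism on $W$ of norm at most $\lambda(\pi,\rho)$. We compute it from the following data.
\begin{itemize}
\item $\kappa(\pi)\in[1,\infty]$ is the larger of $1$ and the supremum of the coupling function of the finite part of $\pi(A)''$.
\item $J$ indexes the finite dimensional irreducible representations that occur in $\pi$ with finite multiplicity $m_j$ greater than their dimension $k_j$.
\item $\kappa_0$ is the value of $\kappa$ on what remains of $\pi$ when these isotypic components are removed. If nothing remains, $\kappa_0=0$.
\item $(Z_j)_{j\in J}$ are independent random variables, with $Z_j$ distributed as $m_j^2k_j^{-3}\Tr(pq)$. Here $p,q\in\M_{m_j}$ are projections of rank $k_j$, with $p$ fixed and $q$ uniformly distributed.
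\end{itemize}
Put
\[
\Lambda(\pi)=\sup_t\ \E\Big(t_0\kappa_0+\sum_{j\in J}t_jZ_j\Big)^{1/2},
\]
where $t$ runs over the finitely supported probability vectors on $\{0\}\cup J$.

\begin{thms}\label{T2}
For all representations $\pi$ of $A$ and $\rho$ of $B$,
\[
\lambda(\pi,\rho)=\Lambda(\pi)\Lambda(\rho).
\]
Moreover $\Gamma(3/2)\,\kappa(\pi)^{1/2}\le\Lambda(\pi)\le\kappa(\pi)^{1/2}$, with equality on the right if $J=\emptyset$. Finally, $\lambda(\pi,\rho)=1$ if and only if $\pi$ and $\rho$ are locally cyclic.
\end{thms}

The last assertion confirms Pop's suggestion. For modules of dimensions $s,s'\ge1$ over $\mathrm{II}_1$ factors, the constant is exactly $\sqrt{ss'}$. For $A=B=\C$ the formula reduces to known projection constants: those of $\ell_2^m$ \cite{gru,rut} and of $\B(\ell_2^m)$ \cite[Theorem 5.6]{gl}. Our averaging is modelled on that classical case.

Section 5 treats matricial norms. Smith \cite{sm} showed that $\|R\|_{cb}=\|R\|$ for morphisms into $\B(K,H)$ in the locally cyclic case. The connection between local cyclicity and norming is developed in \cite{pss}. In general we obtain the following.

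\begin{thms}\label{T3}
Let $V$ be an $L^\infty$ matricially normed $A$--$B$ bimodule, that is, an operator bimodule. Every morphism $R:V\to\B(K,H)$ satisfies
\[
\|R\|_{cb}\le\big(\kappa(\pi)\kappa(\rho)\big)^{1/2}\|R\|.
\]
This constant is optimal for every pair $(\pi,\rho)$.
\end{thms}

\section{Definitions and basic results}

Our bimodules are nonzero and normed, with $\|avb\|\le\|a\|\|v\|\|b\|$, and need not be complete. They are essential, although we do not require this of the target spaces $\B(K,H)$. A \emph{morphism} is a bounded bimodule map. Representations are nonzero and nondegenerate, and $A''$ is the enveloping von Neumann algebra of $A$. We write $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto(\zeta|\eta)\xi$.

\begin{deff}
A representation $(\pi,H)$ is \emph{locally cyclic} if there is a dense set $\mathcal E\subset H$ such that each finite subset of $\mathcal E$ lies in $\overline{\pi(A)\xi}$ for some $\xi\in\mathcal E$.
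\end{deff}

We use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] \cite[Theorem 3.3]{pop} A bimodule is representable if and only if it satisfies $(R)$.
\item[(ii)] \cite[Theorem 2.5]{pop} If $\pi$ and $\rho$ are locally cyclic, then $\lambda(\pi,\rho)=1$.
\item[(iii)] \cite[Theorem 2.1]{sm}, \cite[Proposition 4.2]{pop} If $\pi$ and $\rho$ are locally cyclic, every morphism $R$ from an operator bimodule to $\B(K,H)$ satisfies $\|R\|_{cb}=\|R\|$.
\end{enumerate}
\end{thm}

Part (ii) also follows from (iii) and Wittstock's theorem \cite{wit1}; compare \cite[Remark 1.1]{mag2}.

\begin{lemma}\label{dist}
$D(V)$ is the least constant $D$ such that, for all finite families,
\begin{equation}\label{RD}
\Big\|\sum a_iv_ib_i\Big\|\le D\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\|\sum b_i^*b_i\Big\|^{1/2}\max_i\|v_i\|.
\end{equation}
\end{lemma}

\begin{proof}
The inequality holds in $\B(K,H)$ with $D=1$, so it holds in $V$ with $D=D(V)$.

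Conversely, assume \eqref{RD}. By approximate units, it remains true for coefficients in the unitizations. Let $|v|$ be the infimum of $\|\sum a_ia_i^*\|^{1/2}\|\sum b_i^*b_i\|^{1/2}$ over all expressions $v=\sum a_iv_ib_i$ with such coefficients and with $\|v_i\|\le1$. Then $\|v\|/D\le|v|\le\|v\|$. Substituting these expressions into $a_1v_1b_1+a_2v_2b_2$ shows that $|\cdot|$ satisfies $(R)$. Scalar coefficients give the triangle inequality. Now apply Theorem \ref{known}(i).
\end{proof}

Given $(\pi,H)$, put $M=\pi(A)''$ and $N=\pi(A)'$. Let $z$ be the largest central projection such that $Mz$ is finite. We recall some dimension theory from \cite[Chapter V]{tak} and \cite[Part III]{dix}.

Normal $Mz$-modules have an additive centre-valued dimension. It equals $1$ for the standard module and is at most $1$ for a cyclic module. A module of bounded dimension embeds in every module of at least that dimension. The \emph{coupling function} is $c=\dim(zH)$, and
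\[
\kappa(\pi)=\max(1,\sup c),
\]
with $\kappa(\pi)=1$ if $z=0$. If $c$ is bounded, then $Nz$ is finite, and its centre-valued trace $T$ satisfies $\dim(pH)=c\,T(p)$ for projections $p\in Nz$.

If $\kappa(\pi)=\infty$, then for each $n$ the space $H$ contains $n$ copies of the standard module of some nonzero central summand of $Mz$. Thus $\pi$ has subrepresentations with $\kappa=n$.

\begin{deff}
A projection $p\in N$ is \emph{small} if $\dim(pzH)\le1$.
\end{deff}

In particular, the projection onto $\overline{M\xi}$ is small for every $\xi\in H$. The next lemma is standard; compare \cite{sm}.

\begin{lemma}\label{small}
Let $p$ be small. Then every normal positive functional on $pNp$ is the vector functional $\omega_\xi$ of some $\xi\in pH$, and the representation on $pH$ is locally cyclic.
\end{lemma}

\begin{proof}
We treat the two central summands separately. The module $pzH$ embeds in the standard module, on whose commutant every normal positive functional is a vector functional. On $p(1-z)H$, write the functional as $\sum_i\omega_{\xi_i}$. Choose isometries $u_i\in M(1-z)$ with orthogonal ranges and take $\xi=\sum u_i\xi_i$.

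Now let $\xi_1,\dots,\xi_n\in pH$, and choose $\xi\in pH$ with $\omega_\xi=\sum\omega_{\xi_i}$ on $pNp$. The projection onto $pH\ominus\overline{M\xi}$ belongs to $pNp$ and annihilates $\xi$. It therefore annihilates each $\xi_i$.
\end{proof}

\section{Representations of $A$--$B$ bimodules}

Let $V$ satisfy $(O)$ and let $F\in V^*$. For $v\in V$, the bilinear form $(a,b)\mapsto F(avb)$ has a unique separately normal extension to $A''\times B''$, and the extension has the same norm \cite{jkr}. Denote its value at $(a,b)$ by $F[a,b](v)$. By uniqueness, $F[a,b]\in V^*$ and
\[
F[1,1]=F,\qquad F[a,b][a',b']=F[aa',b'b],\qquad \|F[a,b]\|\le\|a\|\|F\|\|b\|.
\]
For positive $h\in A''$ and $g\in B''$ put
\[
G(h,g)=\|F[h^{1/2},g^{1/2}]\|.
\]
If $aa^*\le h$, then $a=h^{1/2}u$ for a contraction $u\in A''$, and similarly on the right. Together with polar decomposition, this shows that $G$ is increasing and that $\|F[a,b]\|=G(aa^*,b^*b)$.

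\begin{deff}
A projection $p\in A''$ is \emph{duplicable} if there are $u_1,u_2\in A''$ with $u_i^*u_j=\delta_{ij}p$.
\end{deff}

\begin{lemma}\label{super}
The inequality
\[
G(h_1,g_1)+G(h_2,g_2)\le G(h_1+h_2,g_1+g_2)
\]
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $h_1,h_2$ are orthogonal projections, and so are $g_1,g_2$.
\item[(ii)] $h_1,h_2\in pA''p$ and $g_1,g_2\in qB''q$, where $p$ and $q$ are duplicable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Kaplansky's theorem, $h_1-h_2$ is a strong limit of self-adjoint contractions of $A$. Their positive and negative parts are orthogonal and converge strongly to $h_1$ and $h_2$. Approximate $g_1,g_2$ in the same way. Apply $(O)$ and take the two limits in turn. This gives
\begin{equation}\label{dualO}
\|F[h_1,g_1]\|+\|F[h_2,g_2]\|\le\|F\|
\end{equation}
for every $F\in V^*$. Replacing $F$ by $F[h_1+h_2,g_1+g_2]$ proves (i).

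(ii) Choose $u_i,w_i$ with $u_i^*u_j=\delta_{ij}p$ and $w_i^*w_j=\delta_{ij}q$. Put
\[
a=h_1^{1/2}u_1^*+h_2^{1/2}u_2^*,\qquad b=w_1g_1^{1/2}+w_2g_2^{1/2}.
\]
Then $aa^*=h_1+h_2$ and $b^*b=g_1+g_2$. Also $au_iu_i^*=h_i^{1/2}u_i^*$ and $w_iw_i^*b=w_ig_i^{1/2}$. Apply \eqref{dualO} to $F[a,b]$ and the projections $u_iu_i^*$, $w_iw_i^*$.
\end{proof}

\begin{lemma}\label{partition}
If $A$ has no tracial state, the unit of $A''$ is duplicable. If $A$ has finitely many characters, the unit is an orthogonal sum of three duplicable projections and of central projections $z_\chi$, one for each character $\chi$, such that $az_\chi=\chi(a)z_\chi$.
\end{lemma}

\begin{proof}
A nonzero finite summand of $A''$ would give a tracial state on $A$. This proves the first assertion.

For the second, decompose $A''$ into types. The abelian summand is generated by a commutative quotient of $A$, so it is spanned by the $z_\chi$. The unit of the properly infinite summand is duplicable. The unit of the $\mathrm{II}_1$ summand is a sum of two equivalent projections. In type $\mathrm I_k$ with $k\ge2$, the unit is a sum of three projections of rank at most $k/2$, one of which may be zero. All these projections are duplicable, and duplicability is preserved by centrally orthogonal sums.
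\end{proof}

\begin{prop}\label{upper}
Let $V$ satisfy $(O)$. Then $D(V)=1$ if neither algebra has a tracial state, $D(V)\le3$ if neither has a character, and $D(V)<\infty$ under the condition of Theorem \ref{T1}(c).
\end{prop}

\begin{proof}
Let $\|F\|\le1$, $\|\sum a_ia_i^*\|\le1$ and $\|\sum b_i^*b_i\|\le1$. By Lemma \ref{dist}, it is enough to bound $\sum_i\|F[a_i,b_i]\|$. Take the partitions $(p_r)$ of $1\in A''$ and $(q_s)$ of $1\in B''$ given by Lemma \ref{partition}. Then
\[
\sum_i\|F[a_i,b_i]\|\le\sum_{r,s}\sum_iG(p_ra_ia_i^*p_r,\ q_sb_i^*b_iq_s).
\]
When $p_r$ and $q_s$ are duplicable, Lemma \ref{super}(ii) bounds the inner sum by $G(p_r,q_s)\le1$.

If there are no tracial states, there is a single pair $(r,s)$, and the bound is $1$. If there are no characters, index both partitions by $\mathbb Z/3$. Lemma \ref{super}(i) gives
\[
\sum_{r,s}G(p_r,q_s)=\sum_{d\in\mathbb Z/3}\ \sum_rG(p_r,q_{r+d})\le3.
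\]

In the last case there are finitely many further pairs. Suppose, for instance, that $p_r=z_\chi$. Then $B$ is finite dimensional, and taking traces gives $\sum\|b_i\|^2\le\dim B$. So the inner sum is at most $\sum_i|\chi(a_i)|\|b_i\|\le(\dim B)^{1/2}$.
\end{proof}

We build the counterexamples from one-sided modules. Say that a left $A$-module $X$ has property $(U)$ if
\[
\|a_1x_1+a_2x_2\|^2\le\|x_1\|^2+\|x_2\|^2 \tag{$U$}
\]
for positive contractions with $a_1a_2=0$. This is the semi-Ruan condition of \cite{hel,wit2}. Its dual form is $\|Fa_1\|^2+\|Fa_2\|^2\le\|F\|^2$ for $F\in X^*$. By Lemma \ref{dist} with $B=\C$, the distortion $D(X)$ is the least constant in
\[
\Big\|\sum a_ix_i\Big\|\le D\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big(\sum\|x_i\|^2\Big)^{1/2}.
\]
The same definitions apply to right modules.

\begin{lemma}\label{tensor}
Let $X$ be a left $A$-module and $Y$ a right $B$-module, both with property $(U)$. Then $X\otimes Y$, with the injective norm, satisfies $(O)$, and $D(X\otimes Y)\ge D(X)D(Y)$.
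\end{lemma}

\begin{proof}
Let $F\in X^*$ and $F'\in Y^*$ have norm one, and let $\|v_i\|\le1$. For coefficients as in $(O)$,
\[
|(F\otimes F')(a_1v_1b_1+a_2v_2b_2)|\le\sum_i\|Fa_i\|\|b_iF'\|\le1.
\]
For the second assertion, apply \eqref{RD} to the identity
\[
\Big(\sum_ia_ix_i\Big)\otimes\Big(\sum_jy_jb_j\Big)=\sum_{i,j}(\|y_j\|a_i)\,\frac{x_i\otimes y_j}{\|x_i\|\|y_j\|}\,(\|x_i\|b_j).\qedhere
\]
\end{proof}

For $k=1$, the next construction is a variant of the classical fact that an upper $2$-estimate in a Banach lattice does not imply $2$-convexity \cite[\S1.f]{lt}.

\begin{lemma}\label{matrices}
Suppose that $A$ has infinitely many inequivalent irreducible representations of the same finite dimension $k$, and put $l=\lfloor k/2\rfloor$. Then some left $A$-module $X$ with property $(U)$ has $D(X)^2\ge k/l$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
For each $n$, the algebra $A$ maps onto $\M_k^n$, and rows lift with almost the same norm. Property $(U)$ passes to algebraic direct sums with the maximum norm. It therefore suffices to find norms on the left $\M_k^n$-modules $X=\M_k^n$ which satisfy $(U)$ and for which the supremum of $D(X)^2$ is at least $k/l$.

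For $y\in\M_k$ with singular values $\mu_1\ge\dots\ge\mu_k$, and for $t\ge0$, put $\gamma_t(y)=\sum_{i>l}(\mu_i-t)_+^2$. With $\varphi_t(\mu)=\mu^2-(\mu-t)_+^2$ we have
\[
\Tr(y^*y)-\gamma_t(y)=\sum_{i\le k}\varphi_t(\mu_i)+\sum_{i\le l}(\mu_i-t)_+^2 .
\]
Both $\varphi_t$ and $(\,\cdot-t)_+^2$ are convex and increasing on $[0,\infty)$. By Ky Fan's inequalities, this expression is convex in $y$. It does not increase when $y$ is multiplied by a contraction.

Fix $0<\eps<1$. For $x=(x_\omega)_{\omega=1}^n\in X$ define
\[
\gamma(x)=\inf_{t,E}\Big\{\eps t^2|E|+\sum_\omega\gamma_{t1_E(\omega)}(x_\omega)\Big\},\qquad
\|x\|^2=\sum_\omega\Tr(x_\omega^*x_\omega)-\gamma(x),
\]
where $t\ge0$ and $E\subset\{1,\dots,n\}$. The function $\|x\|^2$ is a supremum of convex functions and is homogeneous of degree two. It is positive for $x\ne0$, as one sees by taking $E=\{\omega\}$ with $x_\omega\ne0$ and $t$ small. So $\|\cdot\|$ is a norm, and the action is contractive.

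To check $(U)$, put $y_i=a_ix_i$ and $y=y_1+y_2$, so that $y^*y=y_1^*y_1+y_2^*y_2$. At each $\omega$, one of $a_1,a_2$ has rank at most $l$. Split $\{1,\dots,n\}$ into disjoint sets $\Omega_1,\Omega_2$ such that $y_i$ has rank at most $l$ outside $\Omega_i$. Given a pair $(t,E)$ for $y$, use $(t,E\cap\Omega_i)$ for $y_i$. The terms of $y_i$ outside $\Omega_i$ vanish, and those inside $\Omega_i$ are dominated by the corresponding terms of $y$. Hence $\gamma(y_1)+\gamma(y_2)\le\gamma(y)$, and
\[
\|y\|^2\le\|y_1\|^2+\|y_2\|^2\le\|x_1\|^2+\|x_2\|^2.
\]

It remains to estimate $D(X)$. Taking $t=1$ and $E=\{1,\dots,n\}$ gives $\|1\|^2\ge(k-\eps)n$. Let $f_\omega=\omega^{-1/2}1_k$ and $L=\sum_{\omega\le n}\omega^{-1}$. Since $\varphi_t(\mu)\le2t\mu$ and $\sum_{\omega\in E}\omega^{-1/2}\le2|E|^{1/2}$,
\[
\|f\|^2\le lL+\sup_{t,E}\big(4kt|E|^{1/2}-\eps t^2|E|\big)\le lL+4k^2/\eps .
\]
Let $x_1,\dots,x_n$ be the cyclic shifts of $f$, and put $a_i=L^{-1/2}x_i$. Then $\sum a_i^2=1$ and $\sum a_ix_i=L^{1/2}1$. Therefore
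\[
D(X)^2\ge\frac{(k-\eps)L}{lL+4k^2/\eps}.
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

A single trace already prevents isometric representation. The functions used below are tracial versions of the squared $k$-support norms of \cite{afs}.

\begin{lemma}\label{trace}
If $A$ has a tracial state $\tau$ that is not a character, then some left $A$-module $X$ with property $(U)$ has $D(X)>1$.
\end{lemma}

\begin{proof}
Let $M=\pi_\tau(A)''\ne\C$, with its faithful normal trace $\tau$. For $1/2<r<1$ and $h\in M^+$ put
\[
\beta_r(h)=\inf\{\tau((\theta^{-1}-1)h):\ \theta\in M\text{ invertible},\ 0\le\theta\le1,\ \tau(\theta)\le r\}.
\]
This function is increasing and positively homogeneous, and $0\le\beta_r\le\tau$. It has three further properties.

First, $\beta_r(h)=0$ if the support $e$ of $h$ has trace at most $1/2$. To see this, take $\theta=e+(r-\frac12)(1-e)$.

Second, the function $y\mapsto(\tau+\beta_r)(yy^*)=\inf_\theta\tau(y^*\theta^{-1}y)$ is convex. Indeed,
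\[
\tau(y^*\theta^{-1}y)=\sup_{x\in M}\big(2\operatorname{Re}\tau(x^*y)-\tau(x^*\theta x)\big)
\]
is jointly convex in $(y,\theta)$.

Third, for $h$ near $1$,
\[
\beta_r(h)=r^{-1}\tau(h^{1/2})^2-\tau(h).
\]
This follows from $\tau(h^{1/2})^2\le\tau(\theta)\tau(\theta^{-1}h)$, in which equality holds for $\theta=rh^{1/2}/\tau(h^{1/2})$.

Choose a projection $e\ne0,1$ in $M$, and put $h_t=1+te$ and $u(t)=\tau(h_t^{1/2})^2/\tau(h_t)$. The smooth function $u$ equals $1$ only at $t=0$. So there is an arbitrarily small $t_0>0$ with $u'(t_0)\ne0$. For $t_0$ small enough, the ratio
\[
\frac{\beta_{3/4}(h_t)}{\beta_{2/3}(h_t)}=\frac{4u(t)/3-1}{3u(t)/2-1}
\]
has a value $\alpha\in(0,1)$ and a nonzero derivative at $t_0$. Define
\[
\Psi=\tau+\max(\beta_{3/4},\ \alpha\beta_{2/3}).
\]
Near $t_0$, the function $t\mapsto\Psi(h_t)$ is the maximum of two smooth functions that cross at $t_0$ with different slopes. It is therefore not concave.

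By the second property, $|y|=\Psi(yy^*)^{1/2}$ is a norm on $M$. It is equivalent to the $L^2$ norm and satisfies $|ya|\le|y|\|a\|$. Let $X$ be the left $A$-module $M$ with the dual norm
\[
\|x\|=\sup_{|y|\le1}|\tau(yx)|.
\]
If $a_1,a_2$ are orthogonal positive contractions, one of the elements $ya_i^2y^*$ has support of trace at most $1/2$. The first property and monotonicity give
\begin{equation}\label{lower2}
|ya_1|^2+|ya_2|^2\le|y|^2.
\end{equation}
Hence $X$ satisfies $(U)$.

Suppose that $D(X)=1$. By duality, \eqref{lower2} then holds for every contractive row $(a_1,a_2)$ over $A$. By Kaplansky's theorem it holds for such rows over $M$. Given invertible $h,h'\in M^+$, take $y=(h+h')^{1/2}$, $a_1=y^{-1}h^{1/2}$ and $a_2=y^{-1}h'^{1/2}$. We get $\Psi(h)+\Psi(h')\le\Psi(h+h')$. So $\Psi$ is concave on the invertible positive elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
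The positive assertions are Proposition \ref{upper}, together with the fact that every normed space is representable when $A=B=\C$. The optimality in (b) follows from Lemma \ref{tensor} and Lemma \ref{matrices}, used on both sides with $k=3$.

For the necessity of the conditions in (a) and (c), we need one more example. Suppose that $A$ has a character $\chi$ and that $B$ contains $n$ orthogonal positive elements $b_i$ of norm one. Let $V=B^*$, with $(a\omega b)(x)=\chi(a)\omega(bx)$. Property $(O)$ holds because $\chi(a_1)\chi(a_2)=0$. Choose states $\omega_i$ with $\omega_i(b_i)=1$, so that $\omega_ib_i=\omega_i$. Choose $a\in A$ with $\chi(a)=\|a\|=1$. Then $\|\sum a\omega_ib_i\|=n$, and \eqref{RD} gives $D(V)\ge\sqrt n$. We can take $n=2$ if $B\ne\C$, and any $n$ if $B$ is infinite dimensional.

Now let $Y$ be a right Hilbert space module over $B$; it satisfies $(U)$. If $A$ has infinitely many characters, Lemma \ref{matrices} with $k=1$ and Lemma \ref{tensor} give a bimodule $X\otimes Y$ with property $(O)$ and infinite distortion. With the preceding example and symmetry, this proves (c).

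For (a), suppose that $A$ has a tracial state $\tau$ and that $A,B$ are not both $\C$. If $\tau$ is not a character, use Lemmas \ref{trace} and \ref{tensor}. If $\tau$ is a character and $B\ne\C$, use the example $B^*$. If $B=\C$, then $A\ne\C$, and the same example applies with the sides exchanged.
\end{proof}

\begin{cor}
Let $X$ be a left $A$-module with property $(U)$. Then $X$ is representable if $A$ has no tracial state. If $A$ has no character, then $D(X)\le\sqrt3$, and this constant is optimal.
\end{cor}

\begin{proof}
Apply Theorem \ref{T1} and Lemma \ref{tensor} to the tensor product of $X$ with its conjugate right module. Optimality follows from Lemma \ref{matrices}.
\end{proof}

\section{Extension of morphisms}

We keep the notation $M,N,z,c,T$ of Section 2. For $j\in J$, let $z_j$ be the corresponding minimal central projection, and put $s_j=m_j/k_j$. Thus $z_jH=\C^{k_j}\otimes\C^{m_j}$, $Nz_j=\M_{m_j}$, and $c=s_j$ on $z_j$. A projection in $Nz_j$ is small exactly when its rank is at most $k_j$. Put $z_0=1-\sum_jz_j$. We have $\kappa(\pi)=\max(\kappa_0,\sup_js_j)$.

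\begin{lemma}\label{bounds}
We have $\Gamma(3/2)\kappa(\pi)^{1/2}\le\Lambda(\pi)\le\kappa(\pi)^{1/2}$, with equality on the right if $J=\emptyset$. Moreover $\Lambda(\pi)\ge1$, with equality exactly when $\kappa(\pi)=1$.
\end{lemma}

\begin{proof}
Since $\E Z_j=s_j$, the upper bound follows from Jensen's inequality. Clearly $\Lambda(\pi)\ge\kappa_0^{1/2}$. It remains to estimate $\E Z_j^{1/2}$ from below, and we drop the index $j$.

Write $Z=s^2Y$ with $Y=k^{-1}\sum_{i\le k}\|qe_i\|^2$, where $(e_i)$ is an orthonormal basis of the range of $p$. Almost surely $0<Y<1$, so $\E Z^{1/2}>s\,\E Y=1$. Let $g$ be a standard complex Gaussian vector in $\C^m$. Concavity of the square root and the independence of $\|g\|$ and $g/\|g\|$ give
\[
\E Y^{1/2}\ge\E\|qe_1\|=\frac{\E\|pg\|}{\E\|g\|}\ge\frac{\sqrt k\,\E|g_1|}{\sqrt m}=\Gamma(3/2)s^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{random}
Suppose that $\kappa(\pi)<\infty$, and let $\eps>0$. There is a random small projection $p\in N$ such that $d=\E p$ is invertible and
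\[
\|d^{-1}\|\le(1+\eps)\kappa(\pi),\qquad \E\|pd^{-1}\xi\|\le(1+\eps)\Lambda(\pi)\|\xi\|\quad(\xi\in H).
\]
\end{lemma}

\begin{proof}
Let $y\le z_0z$ be the central projection on which $c>1$. Choose a projection $e\in Ny$ with $\dim(eH)=y$, so that $\kappa_0T(e)\ge y$. By Dixmier's approximation theorem, $T(e)$ is a norm limit of convex combinations of unitary conjugates of $e$. Thus there is a random small projection $p_0=(z_0-y)+ueu^*$, taking finitely many values, whose mean $d_0$ satisfies $(1+\eps)\kappa_0d_0\ge z_0$.

For $j\in J$, let $p_j\in\M_{m_j}$ be uniformly distributed of rank $k_j$. Take all these projections to be independent, and put $p=p_0+\sum p_j$. Then $d=d_0+\sum s_j^{-1}z_j$, which gives the first estimate.

For the second, continuity lets us assume that $\|\xi\|=1$ and that only finitely many of the numbers $t_j=\|z_j\xi\|^2$, $j\in\{0\}\cup J$, are nonzero. For $j\in J$, let $\sigma_j\in\M_{m_j}$ be the density matrix of $\omega_\xi$ on $Nz_j$. It has trace $t_j$ and is supported by a projection $e_j$ of rank $k_j$. Jensen's inequality in the variable $p_0$ gives
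\[
\E\|pd^{-1}\xi\|\le\E\Big((1+\eps)t_0\kappa_0+\sum_js_j^2\Tr(p_j\sigma_j)\Big)^{1/2}.
\]
The right side is concave in $(\sigma_j)$ and is unchanged when each $\sigma_j$ is conjugated by a unitary. Averaging over the unitaries of $e_j\M_{m_j}e_j$ therefore does not decrease it. This averaging replaces $\sigma_j$ by $t_je_j/k_j$, and so replaces the $j$th term by a copy of $t_jZ_j$.
\end{proof}

\begin{prop}\label{extupper}
$\lambda(\pi,\rho)\le\Lambda(\pi)\Lambda(\rho)$.
\end{prop}

\begin{proof}
We may assume that the right side is finite. Take independent random projections $p$ for $\pi$ and $p'$ for $\rho$ as in Lemma \ref{random}, with means $d$ and $d'$. Let $V\subset W$ with $W$ representable, and let $R:V\to\B(K,H)$ be a contractive morphism. By Lemma \ref{small} and Theorem \ref{known}(ii), each map $v\mapsto pR(v)p'$ has a contractive extension $R_{p,p'}:W\to\B(p'K,pH)$.

These extensions need not depend measurably on $(p,p')$. We therefore extend $\E$, by the Hahn--Banach theorem, to a state $\tilde\E$ on all bounded functions on the probability space. Define
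\[
(\tilde R(w)\eta|\xi)=\tilde\E\,\big(R_{p,p'}(w)\,p'd'^{-1}\eta\,\big|\,pd^{-1}\xi\big).
\]
Then $\tilde R$ is a morphism. It extends $R$, because $\E(pd^{-1})=1$ and $\E(p'd'^{-1})=1$. Also
\[
|(\tilde R(w)\eta|\xi)|\le\|w\|\ \E\|pd^{-1}\xi\|\ \E\|p'd'^{-1}\eta\|,
\]
so $\|\tilde R\|\le(1+\eps)^2\Lambda(\pi)\Lambda(\rho)$. Take a point-weak$^*$ cluster point as $\eps\to0$.
\end{proof}

For the reverse inequality we first construct a one-sided obstruction. Let $\PP$ be a set of projections of $N$ whose ranges cover $H$. Let $W_\PP\subset\ell^\infty(\PP,H)$ be the span of the functions
\[
f\xi:p\mapsto f(p)\xi,\qquad f\in\ell^\infty(\PP,N),\ \xi\in H.
\]
This is an essential left $A$-module. We regard $H$ as a submodule through the isometry $\xi\mapsto(p\xi)_{p\in\PP}$. For a morphism $Q:W_\PP\to H$, the restriction $Q|_H$ belongs to $N$.

\begin{lemma}[main lemma]\label{main}
Suppose that $\kappa(\pi)<\infty$ and $0<\ell<\Lambda(\pi)$. After replacing $\pi$ by a suitable subrepresentation, there are a set $\PP$ as above and a state $\phi$ on $N$ such that
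\[
\ell\,|\phi(Q|_H)|\le\|Q\|
\]
for every morphism $Q:W_\PP\to H$.
\end{lemma}

\begin{proof}
\emph{Step 1: the summand $z_0H$.} If $z_0=0$, the index $0$ is omitted throughout the proof. Otherwise we construct a subrepresentation $H_0\subset z_0H$ with commutant $N_0$, a number $s_0$ as close to $\kappa_0$ as we wish, and a normal state $\psi_0$ on $N_0$. For each $n$, we also construct a random small projection $q_0\in N_0$ with finitely many values. These will satisfy
\begin{equation}\label{q0}
\begin{gathered}
\E q_0=s_0^{-1}1,\qquad \psi_0(q_0)=s_0^{-1},\qquad \psi_0(xq_0)=\psi_0(q_0xq_0),\\
\psi_0(p_0)\le s_0^{-1},\qquad \operatorname{Var}\psi_0(p_0q_0)\le1/n
\end{gathered}
\end{equation}
for all $x\in N_0$ and all small projections $p_0\in N_0$.

If $\kappa_0=1$, take $H_0$ cyclic, $s_0=1$, $q_0=1$, and any normal state $\psi_0$.

If $\kappa_0>1$, choose a rational number $a\in(1,\kappa_0)$ close to $\kappa_0$, and a nonzero central projection $y\le z_0z$ on which $c\ge a$. Shrinking $y$, we are in one of two cases.
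\begin{itemize}
\item $My$ is of type $\mathrm{II}_1$. Write $s_0=a=m/k$, and let $H_0\subset yH$ have dimension $s_0y$.
\item $My$ is of type $\mathrm I_k$, and $c$ has a constant value $s_0=m/k\ge a$ on $y$. Take $H_0=yH$. The centre of $My$ has no atoms, since an atom would be one of the $z_j$.
\end{itemize}
In both cases the coupling function of $H_0$ equals $s_0$, and $N_0=N_1\otimes\M_m$, where $N_1$ is finite and has no minimal projection. Let $\psi_0$ be a normal tracial state on $N_0$. Partition the unit of $N_1$ into projections $e_1,\dots,e_n$ with $\psi_0(e_i\otimes1)=1/n$. Put
\[
q_0=\sum_ie_i\otimes r_i,
\]
where the $r_i$ are independent and uniformly distributed among the diagonal projections of rank $k$ in $\M_m$.

The centre-valued trace of $q_0$ is $1/s_0$, so $q_0$ is small. The centre-valued trace of any small $p_0$ is at most $1/s_0$. Finally, $\psi_0(p_0q_0)$ is a sum of $n$ independent variables with values in $[0,1/n]$. This proves \eqref{q0}.

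\emph{Step 2: the subrepresentation.} By the definition of $\Lambda(\pi)$, we can choose $s_0$, finitely many elements of $J$, labelled $1,\dots,r$, a probability vector $(t_j)_{j=0}^r$, and $\delta>0$, such that
\begin{equation}\label{choice}
\E\Big(t_0s_0+\sum_{j=1}^rt_jZ_j\Big)^{1/2}-\delta^{1/2}>\ell .
\end{equation}
Replace $H$ by $H_0\oplus z_1H\oplus\dots\oplus z_rH$. Its commutant is
\[
N=N_0\oplus\M_{m_1}\oplus\dots\oplus\M_{m_r}.
\]
For $j\ge1$, let $\psi_j$ be the normalized trace on $\M_{m_j}$. Put $\psi=\sum_{j\ge0}t_j\psi_j$, and let $s$ be the central element $\bigoplus_{j\ge0}s_j1$.

Let $\PP$ consist of the projections $p=\bigoplus p_j$ with $p_0$ small and with $p_j$ of rank $k_j$ for $j\ge1$. Every cyclic projection is dominated by such a $p$, so their ranges cover $H$.

Given a morphism $Q:W_\PP\to H$, define $\Phi(f)\xi=Q(f\xi)$. Then $\Phi:\ell^\infty(\PP,N)\to N$ is bounded and linear, and
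\[
\Phi(fx)=\Phi(f)x\quad(x\in N),\qquad \Phi(\iota)=Q|_H,
\]
where $\iota(p)=p$.

\emph{Step 3: random test elements.} Let $q=\bigoplus q_j$ have independent components, with $q_0$ as in Step 1 and $q_j$ uniformly distributed of rank $k_j$ for $j\ge1$. The functional $x\mapsto\psi(xsq)$ is a normal state supported by the small projection $q$. By Lemma \ref{small}, it is the vector state of a unit vector $\xi_q$.

For $p\in\PP$ put
\[
Z_j(p,q)=s_j^3\psi_j(p_jq_j)\quad(0\le j\le r),\qquad S(p,q)=\delta+t_0s_0+\sum_{j=1}^rt_jZ_j(p,q).
\]
For every fixed $p$, the variables with $j\ge1$ have the joint distribution of $(Z_j)$. Let $\chi(p,q)$ be the indicator of the event $Z_0(p,q)\le s_0+\delta$. By \eqref{q0}, $\E Z_0(p,q)\le s_0$, and Chebyshev's inequality gives
\begin{equation}\label{cheb}
\sup_{p\in\PP}\mathbb P\{\chi(p,q)=0\}\le s_0^6/(n\delta^2).
\end{equation}

Define $f_q\in\ell^\infty(\PP,N)$ by $f_q(p)=\chi(p,q)S(p,q)^{-1/2}sp$. Then
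\[
\|f_q(p)\xi_q\|^2=\chi S^{-1}\psi(s^3pq)=\chi S^{-1}\sum_{j=0}^rt_jZ_j\le1 .
\]
So $f_q\xi_q$ lies in the unit ball of $W_\PP$, and
\[
|\psi(\Phi(f_qsq))|=|\psi(\Phi(f_q)sq)|=|(Q(f_q\xi_q)|\xi_q)|\le\|Q\|.
\]
Recall that $q_0$ takes finitely many values, that $\chi$ depends on $q$ only through $q_0$, and that $S\ge\delta$. Hence $q\mapsto f_qsq$ is norm continuous into $\ell^\infty(\PP,N)$. We may thus take expectations, and we get
\begin{equation}\label{hn}
|\psi(\Phi(h_n))|\le\|Q\|,\qquad\text{where }h_n(p)=s^2p\,\E[\chi S^{-1/2}q].
\end{equation}

\emph{Step 4: the limit $n\to\infty$.} We compute $h(p)=s^2p\,\E[S^{-1/2}q]$ one component at a time. Since $S$ is independent of $q_0$, the component of index $0$ is $\gamma_0p_0$, with $\gamma_0=s_0\E S^{-1/2}$.

For $j\ge1$, the matrix $\E[S^{-1/2}q_j]$ commutes with every unitary of $\M_{m_j}$ that commutes with $p_j$. So the $j$th component of $h(p)$ is a scalar multiple $\gamma_jp_j$. Applying $\psi_j$ gives $\gamma_j=\E[S^{-1/2}Z_j]$.

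None of these numbers depends on $p$ or $n$. Hence $h=\iota\gamma$, where $\gamma=\bigoplus\gamma_j1$ is positive and central. By \eqref{cheb}, $h_n\to h$ uniformly on $\PP$. Since $\Phi(h)=(Q|_H)\gamma$, inequality \eqref{hn} yields
\[
|\psi((Q|_H)\gamma)|\le\|Q\|.
\]
Finally, by \eqref{choice},
\[
\psi(\gamma)=\E[(S-\delta)S^{-1/2}]\ge\E S^{1/2}-\delta^{1/2}>\ell .
\]
Take $\phi=\psi(\,\cdot\,\gamma)/\psi(\gamma)$.
\end{proof}

\begin{prop}\label{extlower}
$\lambda(\pi,\rho)\ge\Lambda(\pi)\Lambda(\rho)$.
\end{prop}

\begin{proof}
Passing to subrepresentations does not increase $\lambda$, because we can compose an extension with a compression.

Suppose first that $\kappa(\pi)$ and $\kappa(\rho)$ are finite. Let $0<\ell<\Lambda(\pi)$ and $0<\ell'<\Lambda(\rho)$. Pass to the subrepresentations of Lemma \ref{main}, with data $(\PP,\phi)$ and $(\PP',\phi')$. For $w\in W_\PP$ and $w'\in W_{\PP'}$, define
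\[
\theta_{w,w'}\in\ell^\infty(\PP\times\PP',\B(K,H)),\qquad \theta_{w,w'}(p,p')=\theta_{w(p),w'(p')}.
\]
This element has norm $\|w\|\|w'\|$. These elements span an essential bimodule $W$, which satisfies $(R)$. The finite rank operators in $\B(K,H)$ embed isometrically in $W$ by $x\mapsto(pxp')_{p,p'}$. Let $P:W\to\B(K,H)$ be a morphism extending their inclusion in $\B(K,H)$. We show that $\|P\|\ge\ell\ell'$.

For $w\in W_\PP$ and $\xi\in H$, the formula
\[
Q_{w,\xi}(w')=P(\theta_{w,w'})^*\xi
\]
defines a morphism of left $B$-modules $W_{\PP'}\to K$, of norm at most $\|P\|\|w\|\|\xi\|$. It is conjugate linear in $w$ and linear in $\xi$. By Lemma \ref{main} for $\rho$, the equation
\[
(\xi|Qw)=\phi'(Q_{w,\xi}|_K)
\]
defines a linear map $Q:W_\PP\to H$ with $\|Q\|\le\|P\|/\ell'$.

Since $Q_{aw,\xi}=Q_{w,\pi(a)^*\xi}$, the map $Q$ is a morphism. For $\zeta\in H$ and $\eta\in K$ we have $Q_{\zeta,\xi}(\eta)=(\xi|\zeta)\eta$, so $Q|_H=1$. Lemma \ref{main} for $\pi$ now gives $\ell\le\|Q\|\le\|P\|/\ell'$, as required.

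Finally, suppose that $\kappa(\pi)=\infty$, say. Apply the case just proved to a subrepresentation of $\pi$ with $\kappa=n$ and a cyclic subrepresentation of $\rho$. By Lemma \ref{bounds}, $\lambda(\pi,\rho)\ge\Gamma(3/2)\sqrt n$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The formula and the estimates are Propositions \ref{extupper} and \ref{extlower} and Lemma \ref{bounds}. If $\lambda(\pi,\rho)=1$, then $\kappa(\pi)=\kappa(\rho)=1$. The identity operators of $H$ and $K$ are then small, so both representations are locally cyclic by Lemma \ref{small}. The converse is Theorem \ref{known}(ii).
\end{proof}

Theorems \ref{T1} and \ref{T2} together identify the algebras for which extension theorems of the kind proved in \cite{hel,wit2} hold for all representations.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item[(i)] Neither $A$ nor $B$ has a tracial state.
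\item[(ii)] For all $\pi,\rho$ and all $V\subset W$ with $W$ satisfying $(O)$, every contractive morphism $V\to\B(K,H)$ extends contractively to $W$.
\end{enumerate}
\end{cor}

\begin{proof}
Under (i), $W$ is representable and every representation has $\kappa=1$. Conversely, a tracial state $\tau$ gives the representation $\pi_\tau\oplus\pi_\tau$, which has $\kappa=2$.
\end{proof}

\section{$L^\infty$ matricially normed bimodules}

The random projections of Lemma \ref{random} also control all matrix levels.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $\kappa(\pi)$ and $\kappa(\rho)$ are finite. Take $p,p',d,d'$ as in Proposition \ref{extupper}, acting diagonally on $H^n$ and $K^n$. By Lemma \ref{small} and Theorem \ref{known}(iii), each map $v\mapsto pR(v)p'$ has completely bounded norm at most $\|R\|$. Hence, for $v\in\M_n(V)$, $\xi\in H^n$ and $\eta\in K^n$,
\[
|(R_n(v)\eta|\xi)|=\big|\E(R_n(v)p'd'^{-1}\eta|pd^{-1}\xi)\big|\le\|R\|\|v\|\ \E\|pd^{-1}\xi\|\ \E\|p'd'^{-1}\eta\|.
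\]
We have
\[
\E\|pd^{-1}\xi\|^2=(d^{-1}\xi|\xi)\le(1+\eps)\kappa(\pi)\|\xi\|^2,
\]
and similarly for $\eta$. Letting $\eps\to0$ proves the inequality.

For optimality, let $V$ be the space of finite rank operators in $\B(K,H)$, with the operator bimodule structure
\[
\|[x_{ij}]\|_n=\sup\{\|[px_{ij}p']\|:\ p\in\pi(A)'\text{ and }p'\in\rho(B)'\text{ small}\}.
\]
The inclusion $R:V\to\B(K,H)$ is isometric.

Let $0<s<\kappa(\pi)$. There is a normal state $\psi$ on $N$ with $\psi(p)\le1/s$ for every small $p$. If $s\le1$, any normal state will do. If $s>1$, take a normal tracial state supported where $c\ge s$. Write $\psi=\sum_i\omega_{\xi_i}$. Choose vectors $\eta_j\in K$ in the same way, for a number $0<s'<\kappa(\rho)$.

The matrix $x=[\theta_{\xi_i,\eta_j}]_{i,j\le n}$ has norm at most $(ss')^{-1/2}$ in $\M_n(V)$. On the other hand,
\[
\|R_n(x)\|=\Big(\sum_{i\le n}\|\xi_i\|^2\Big)^{1/2}\Big(\sum_{j\le n}\|\eta_j\|^2\Big)^{1/2}\longrightarrow1 .
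\]
Thus $\|R\|_{cb}\ge(ss')^{1/2}$, and so $\|R\|_{cb}=(\kappa(\pi)\kappa(\rho))^{1/2}$.

If one of the two constants is infinite, apply this construction to subrepresentations with arbitrarily large finite $\kappa$. It shows that no finite bound holds.
\end{proof}

\end{document}
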